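\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\scr}[1]{\mathscr #1}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}\def\L{\mathscr L}
\def\d{\mathrm d}\def\e{\mathrm e}\def\div{\mathrm{div}}
\def\vv{\varepsilon}\def\ll{\lambda}\def\si{\sigma}\def\gg{\gamma}
\def\bb{\beta}\def\dd{\delta}\def\kk{\kappa}\def\nn{\nabla}\def\pp{\partial}
\def\ff{\frac}\def\<{\langle}\def\>{\rangle}\def\tt{\tilde}
\allowdisplaybreaks

\title{\bf Singular McKean--Vlasov SDEs with Noise Lipschitz in Total Variation: the Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study McKean--Vlasov SDEs with singular drift whose diffusion matrix is bounded below by $\ll I$ and is Lipschitz continuous in distribution with respect to $\kk\|\cdot\|_{var}$ plus an arbitrary multiple of a Wasserstein distance. The drift is Lipschitz continuous in the sum of a weighted variation distance and the Wasserstein distance. We prove well-posedness for every $\kk<\ll$, without any mixed regularity in space and distribution, and we show that uniqueness can fail for $\kk=\ll$. The main tool is a time-integrated total variation estimate between two diffusion processes, with asymptotically optimal constant.
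\end{abstract}

\section{Introduction}

We consider the McKean--Vlasov SDE on $\R^d$
\begin{equation}\label{E}
\d X_t=b_t(X_t,\L_{X_t})\d t+\si_t(X_t,\L_{X_t})\d W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d'$-dimensional $(\scr F_t)$-Brownian motion, $\L_{X_t}$ is the law of $X_t$, and $b,\si$ are Borel maps on $[0,T]\times\R^d\times\scr P$, where $\scr P$ is the space of probability measures with the weak topology. We write $a:=\si\si^*$.

If $\si$ is non-degenerate and does not depend on the law, the drift may be singular in $(t,x)$ and merely Lipschitz in total variation, see \cite{RZ}. For law dependent noise, the known results ask more of $\si$. Chaudru de Raynal and Frikha \cite{CF} and Zhao \cite{Z} assume a H\"older continuous linear functional derivative. Huang and Wang \cite{HW} assume that $\si$ is Lipschitz in the Wasserstein distance $\W_k$. To allow a drift which is Lipschitz in a weighted variation distance, their Theorem 1.2 further requires that $\si$ is Lipschitz in $x$, that the drift has no part of linear growth in $x$, and that
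\begin{equation}\label{MIX}
\|\si_t(x,\mu)-\si_t(y,\mu)-\si_t(x,\nu)+\si_t(y,\nu)\|\le K|x-y|\W_k(\mu,\nu).
\end{equation}
Huang, Ren and Wang \cite{HRW} treat coefficients which are Lipschitz in $\W_\psi+\W_k$, where $\W_\psi$ is induced by a concave cost $\psi$ with $\psi(0+)=0$. They need the same kind of Lipschitz bound for $\div\,a$. Huang \cite{H} combines a bounded drift, Lipschitz in total variation, with noise Lipschitz in $\W_\psi$ for $\psi(r)=r^\eta$, under a H\"older version of \eqref{MIX}. None of these results allows the total variation distance in the noise, and examples in \cite{Z,H} show that uniqueness can then fail.

This paper removes the mixed conditions and determines exactly how much total variation dependence the noise can have. For instance, let $d=1$ and $a_t(x,\mu)=\int A_t(x,y)\mu(\d y)$, where $A$ is uniformly Lipschitz in $x$ and only measurable in $y$. Our result applies whenever $\sup A<3\inf A$.

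Fix $k\ge1$. Let $\|\mu\|_k:=\mu(|\cdot|^k)^{1/k}$ and $\scr P_k:=\{\mu\in\scr P:\|\mu\|_k<\infty\}$. Let $\scr C$ be the set of $\W_k$-continuous maps $[0,T]\to\scr P_k$, and put
$$\|\mu-\nu\|_{var}:=\sup_{|f|\le1}|\mu(f)-\nu(f)|,\qquad \|\mu-\nu\|_{k,var}:=\sup_{|f|\le1+|\cdot|^k}|\mu(f)-\nu(f)|.$$
For $\mu\in\scr C$ let $b^\mu_t:=b_t(\cdot,\mu_t)$, and define $\si^\mu,a^\mu$ likewise. Matrices carry the Hilbert--Schmidt norm $\|\cdot\|$ and inner product $A:B$. As in \cite{HW}, \emph{weak (strong) well-posedness} means weak (strong) existence and uniqueness, for every initial law in $\scr P_k$, among solutions with $\L_{X_\cdot}\in\scr C$. We then write $P_t^*\gg:=\L_{X_t}$ for the solution with $\L_{X_0}=\gg$.

Let $b^{(1)}:[0,T]\times\R^d\to\R^d$ be measurable, locally bounded, and Lipschitz in $x$ uniformly in $t$. Let $\phi_t$ be its flow, and put
$$\|f\|_{p,q}:=\sup_{z\in\R^d}\bigg(\int_0^T\|f_t\|^q_{L^p(B(\phi_t(z),1))}\d t\bigg)^{1/q}.$$
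Fix $(p_i,q_i)$, $0\le i\le l$, in $\scr K:=\{(p,q)\in(2,\infty)^2:\ff dp+\ff2q<1\}$, and let
$$\scr G_R:=\Big\{F=\sum_{i=0}^lf_i:\ f_i\ge1,\ \|f_i\|_{p_i,q_i}\le R\Big\}.$$
We use the following assumptions.

\begin{enumerate}
\item[$(A)$] There are $K>\ll>0$ and an increasing concave $\omega$ with $\omega(0+)=0$ such that, for each $\mu\in\scr C$,
$$\ll I\le a^\mu\le KI,\qquad\|a_t^\mu(x)-a_t^\mu(y)\|\le\omega(|x-y|),\qquad|b^\mu_t-b^{(1)}_t|\le f_0(t,\cdot)+K\|\mu_t\|_k$$
for some $f_0\ge0$ with $\|f_0\|_{p_0,q_0}\le K$. Moreover, one of the following holds.
\begin{enumerate}
\item[$(S)$] Each $\si^\mu$ is weakly differentiable in $x$, and $\|\nn\si^\mu\|\le F$ for some $F\in\scr G_K$. In this case set $j:=k$.
\item[$(D)$] $\int_0^1r^{-1}\omega(r)\d r<\infty$. In this case set $j:=1$.
\end{enumerate}
\item[$(B_\kk)$] For every $N$ there is $R$ with the following property. If $\mu,\nu\in\scr C$ and $\sup_t(\|\mu_t\|_k\vee\|\nu_t\|_k)\le N$, then for some $F\in\scr G_R$,
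\begin{align}
\label{Ba}\|a_t^\mu(x)-a_t^\nu(x)\|&\le\kk\|\mu_t-\nu_t\|_{var}+F_t(x)\W_j(\mu_t,\nu_t),\\
\label{Bb}|b_t^\mu(x)-b_t^\nu(x)|&\le F_t(x)\big\{\|\mu_t-\nu_t\|_{k,var}+\W_j(\mu_t,\nu_t)\big\}.
\end{align}
\end{enumerate}
The functions $f_0$ and $F$ may depend on $\mu$ and $\nu$, so singular convolution kernels are allowed in the drift.

\begin{thm}\label{T1} Assume $(A)$ and $(B_\kk)$ with $\kk<\ll$.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is weakly well-posed, and in case $(S)$ it is also strongly well-posed. For every $r\ge1$ there is $c>0$ such that
\begin{equation}\label{MO}
\E\Big[\sup_{t\le T}|X_t|^r\Big|\scr F_0\Big]\le c\big\{1+|X_0|^r+(\E|X_0|^k)^{r/k}\big\}.
\end{equation}
\item[$(2)$] For every $N$ there are $C>0$ and $\alpha\in(0,1]$ such that, if $\|\gg\|_k\vee\|\tt\gg\|_k\le N$, then
$$\sup_{t\le T}\W_j(P_t^*\gg,P_t^*\tt\gg)+\bigg(\int_0^T\|P_t^*\gg-P_t^*\tt\gg\|_{k,var}^2\d t\bigg)^{\ff12}\le C\big\{\|\gg-\tt\gg\|_{k,var}+\W_j(\gg,\tt\gg)\big\}^\alpha.$$
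One can take $\alpha=1$ if \eqref{Ba} holds with the constant $R$ in place of $F$.
\end{enumerate}
\end{thm}

The condition $\kk<\ll$ cannot be improved, even at the endpoint.

\begin{thm}\label{T2} Let $d\ge1$, $T>0$ and $K>\ll>0$. There exist a bounded drift $b$ independent of the distribution, and a coefficient $\si$ which is Lipschitz in $x$ uniformly in $(t,\mu)$, such that
$$\ll I\le a\le KI,\qquad\|a_t(x,\mu)-a_t(x,\nu)\|\le\ll\|\mu-\nu\|_{var},$$
and such that \eqref{E} has two strong solutions with different marginal laws starting from the same $X_0$. The law of $X_0$ has a bounded, compactly supported density.
\end{thm}

\paragraph{Remark 1.1.} (a) With $\kk=0$, case $(S)$ already unifies the well-posedness assertions of \cite[Theorems 1.1 and 1.2]{HW} (see (b) concerning the norm), and removes the three extra requirements of the latter theorem. By \cite[Lemma 2.1]{HRW}, $\psi(0+)=0$ implies $\W_\psi\le\vv\|\cdot\|_{var}+C_\vv\W_1$ for every $\vv>0$. Hence \eqref{Ba} holds with arbitrarily small $\kk$ when $a$ is Lipschitz in $\W_\psi+\W_j$. This covers the distribution dependence of the noise in \cite{CF,H,HRW}.

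(b) If $b^{(1)}$ is bounded, $\|\cdot\|_{p,q}$ is equivalent to the norm $\|\cdot\|_{\tt L_p^q(T)}$ of \cite{HW,XXZZ}, which uses fixed balls. For any $b^{(1)}$ it is dominated by the norm of $L^q([0,T];L^p)$, and by the norm with $\sup_z$ inside the time integral. For unbounded $b^{(1)}$, fixed balls do not give the uniform Krylov estimate stated in \cite[Lemma 2.3]{HW}. Indeed, let $\d X_t=X_t\d t+\d W_t$ with $X_0=x\ge1$, and let $f_t(y)=x^{1/q}1_{\{|y-x\e^t|\le1\}}$. Then $\|f\|_{\tt L_p^q(T)}$ is bounded in $x$, while $\E\int_0^Tf_t(X_t)^2\d t=cx^{2/q}$. This is why our balls move with the flow.

(c) We do not treat reflection. Nor do we treat a part $b^{(1)}$ depending on $\mu$, or Lipschitz constants which are only square integrable in time; both are allowed in \cite{HRW}. Theorem \ref{T1}(2) does not replace the pointwise regularity estimates obtained in \cite{H,HRW,HW} under stronger hypotheses. We do not know whether weak well-posedness persists when $a$ is only uniformly continuous in $x$.

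\medskip
Section 2 contains the proof of Theorem \ref{T1}, and Section 3 the construction for Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}

We freeze the law in both coefficients and look for a fixed point. If one compares two frozen equations in total variation at a fixed time, Duhamel's formula produces the non-integrable factor $(t-s)^{-1}\|a_s-\tt a_s\|_\infty$. Conditions like \eqref{MIX} serve to weaken this singularity. We use instead a weighted $L^2$-norm in time, in which the singular integral is bounded. Its norm is computed from the integrated Bochner formula (see \cite{BGL}), in the spirit of the method of Cordes \cite{C}.

Fix $R$. Let $\Xi$ be the set of pairs $(a,b)$ of functions of $(t,x)$ such that $\ll I\le a\le KI$, each $a_t$ has continuity modulus $\omega$, $\|b-b^{(1)}\|_{p_0,q_0}\le R$, and, in case $(S)$, $\|\nn a\|\le F$ for some $F\in\scr G_R$. This set is convex. For $(a,b)\in\Xi$ put $L_t:=\ff12a_t:\nn^2+b_t\cdot\nn$. We will compare two pairs in $\Xi$ satisfying
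\begin{equation}\label{DIF}
\|a_t(x)-\tt a_t(x)\|\le h_t+F_t(x)w_t,\qquad|b_t(x)-\tt b_t(x)|\le F_t(x)e_t,
\end{equation}
where $F\in\scr G_R$ and $h,w,e\ge0$ are measurable functions of time. For $\tau\le1\wedge T$ and $\bb\in(0,1)$, put
$$\|h\|_\bb:=\bigg(\int_0^\tau t^{-\bb}h_t^2\d t\bigg)^{1/2},\qquad[w]_\bb:=\sup_{0<t\le\tau}t^{-\bb/2}w_t.$$
Note that $\|w\|_\bb\le\sqrt\tau[w]_\bb$. For $\dd_0\in(0,1]$, let $U:=1+\dd_0|\cdot|^k$ and $\|\mu-\nu\|_U:=\int U\d|\mu-\nu|$. Minkowski's inequality gives
\begin{equation}\label{U}
U(x+y)\le U(x)(1+|y|)^k.
\end{equation}

\begin{prp}\label{P} There is $C_0>0$, depending only on $k$ and the parameters of $\Xi$, with the following property. For every $\vv>0$ there are $\bb\in(0,1)$ and $\tau_0>0$ such that, if $\tau\le\tau_0$ and \eqref{DIF} holds on $[0,\tau]$, then the marginal laws $\mu_t,\tt\mu_t$ of the diffusions generated by $L,\tt L$ from the same $\gg\in\scr P_k$ satisfy
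\begin{align}
\label{P1}\big\|\|\mu_\cdot-\tt\mu_\cdot\|_U\big\|_\bb&\le\gg(U)\Big\{\ff{1+\vv}\ll\|h\|_\bb+\vv\|e\|_\bb+\vv[w]_\bb\Big\},\\
\label{P2}[\W_j(\mu_\cdot,\tt\mu_\cdot)]_\bb&\le C_0\big(\|h\|_\bb+\|e\|_\bb\big)+\vv[w]_\bb.
\end{align}
\end{prp}

Below, $o(1)$ denotes a quantity tending to $0$ as $\tau\to0$, uniformly over $\Xi$, $\scr G_R$ and the starting point, while all other parameters are fixed.

\subsection{Reduction to $b^{(1)}=0$}\label{S1}

Let $\bar b$ be a spatial mollification of $b^{(1)}$, with flow $\bar\phi_t$, and let $\psi_t:=\bar\phi_t^{-1}$. Then $\bar b-b^{(1)}$, $\bar\phi_t-\phi_t$ and $\nn^2\psi_t$ are bounded, and
$$\|\nn\bar\phi_t-I\|+\|\nn\psi_t-I\|\le Ct,\qquad U\circ\bar\phi_t\le(1+Ct)U.$$
By It\^o's formula, $\psi_t(X_t)$ is a diffusion with coefficients
$$\hat a_t=\big\{(\nn\psi_t)a_t(\nn\psi_t)^*\big\}\circ\bar\phi_t,\qquad\hat b_t=\big\{(\nn\psi_t)(b_t-\bar b_t)+\tfrac12a_t:\nn^2\psi_t\big\}\circ\bar\phi_t.$$
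Since the flows are bi-Lipschitz, a covering argument shows that $\|f\|_{p,q}$ is comparable with the fixed-ball norm of $f_t\circ\bar\phi_t$. So $(\hat a,\hat b)$ belongs to a class of the same type with $b^{(1)}=0$.

On $[0,\tau]$, this transformation changes $\ll$, $h$, $w$ and the distances in \eqref{P1}--\eqref{P2} by factors $1+O(\tau)$, and it replaces $e$ by $C(e+h+w)$. The constant $C_0$ found below stays bounded when $\ll$ varies slightly. Hence it suffices to prove Proposition \ref{P} for $b^{(1)}=0$, which we assume until Subsection \ref{S5}.

We collect some standard facts. The constants are uniform over $\Xi$.

\begin{lem}\label{L0} Let $(a,b)\in\Xi$.
\begin{enumerate}
\item[$(1)$] For $\theta\ge0$, $\tau\le T$, $\varphi\in C_b^2$ and $\|g\|_{p_0,q_0}<\infty$, the equation
\begin{equation}\label{PDE}
(\pp_t+L_t-\theta)u=-g\ \text{ on }[0,\tau],\qquad u_\tau=\varphi,
\end{equation}
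has a unique solution with $u,\nn u$ bounded and $\|\nn^2u\|_{p_0,q_0}+\|\pp_tu\|_{p_0,q_0}<\infty$. If $\varphi=0$ and $\theta\ge1$, then
$$\theta^{1/c}(\|u\|_\infty+\|\nn u\|_\infty)+\|\nn^2u\|_{p_0,q_0}\le c\|g\|_{p_0,q_0}.$$
\item[$(2)$] For any $\si$ with $\si\si^*=a$, the SDE with coefficients $(\si,b)$ is weakly well-posed, and the law of $X$ depends only on $(a,b)$ and $\L_{X_0}$. It\^o's formula holds along $X$ for functions with the regularity in $(1)$. For $(p,q)\in\scr K$, $\|f\|_{p,q}\le R'$ and $r>0$, there is $c=c(p,q,R',r)$ such that
$$\E\,\e^{r\int_0^Tf_s(X_s)^2\d s}\le c,\qquad\E\int_0^tf_s(X_s)^2\d s\le ct^{1/c}.$$
\item[$(3)$] Let $\scr M$ be the maximal function over balls of radius at most $1$. Then $\|\scr Mf\|_{p,q}\le c\|f\|_{p,q}$, and for $x,y$ outside a null set,
$$|f(x)-f(y)|\le c|x-y|\big(\scr M|\nn f|(x)+\scr M|\nn f|(y)+\|f\|_\infty\big).$$
\end{enumerate}
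\end{lem}

Part (1) is \cite[Theorem 3.1]{XXZZ} combined with Sobolev's embedding, and (3) is \cite[Lemma 2.1]{XXZZ}. For the Krylov and Khasminskii estimates and It\^o's formula, see \cite[Section 4]{XXZZ}; they do not use the differentiability of $\si$. The factor $t^{1/c}$ comes from lowering $q$ slightly. Weak well-posedness follows from the Stroock--Varadhan theorem \cite{SV} and Girsanov's theorem.

For two pairs in $\Xi$, a common initial law, and $u$ solving \eqref{PDE} with $\theta=0$, It\^o's formula gives Duhamel's identity
\begin{equation}\label{DU}
(\tt\mu_\tau-\mu_\tau)(\varphi)+\int_0^\tau(\tt\mu_t-\mu_t)(g_t)\d t=\int_0^\tau\tt\mu_t\big((\tt L_t-L_t)u_t\big)\d t.
\end{equation}

\subsection{A reference kernel}

Let $A_t$ be measurable with $\ll I\le A_t\le KI$, and put $\Sigma_t:=\int_0^tA_s\d s$. Let $G(\Sigma,\cdot)$ denote the centred Gaussian density with covariance $\Sigma$. For $n>2k+d$, define
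$$m_t(x):=\ff{\big(1+\ff1n\<\Sigma_t^{-1}x,x\>\big)^{-n/2}}{(2\pi)^{d/2}(\det\Sigma_t)^{1/2}}\ \ge\ G(\Sigma_t,x).$$
Its mass $Z_n:=\int m_t$ depends only on $n$ and $d$, and $Z_n\downarrow1$ as $n\to\infty$.

\begin{lem}\label{L1} With $c_0:=(d+2)^2(K/\ll)^3/8$, we have
$$\pp_tm-\tfrac12A_t:\nn^2m\ge-\ff{c_0}{nt}m,\qquad-\nn^2\log m\le\ff I{\ll t},$$
$$(\sqrt t+|x|)|\nn\log m|+t|\pp_t\log m|+t\|\nn^2\log m\|\le C_n.$$
\end{lem}

\begin{proof} Put $y=\Sigma_t^{-1}x$, $r=\<y,x\>$, $\zeta=(1+r/n)^{-1}$ and $\Lambda=K/\ll$. Then
$$\nn\log m=-\zeta y,\qquad\nn^2\log m=-\zeta\Sigma_t^{-1}+\tfrac2n\zeta^2y\otimes y,$$
$$2\pp_t\log m=\zeta\<A_ty,y\>-A_t:\Sigma_t^{-1}.$$
These formulas give the last two assertions. Since $\zeta r=n(1-\zeta)$ and $\Lambda^{-1}r\le t\<A_ty,y\>\le\Lambda r$,
\begin{align*}
\ff{2t}m\big(\pp_tm-\tfrac12A_t:\nn^2m\big)&=-(1-\zeta)\,tA_t:\Sigma_t^{-1}+\zeta\big(1-\zeta-\tfrac2n\zeta\big)t\<A_ty,y\>\\
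&\ge\Lambda^{-1}n(1-\zeta)^2-(d+2)\Lambda(1-\zeta)\ge-\ff{2c_0}n.\qedhere
\end{align*}
\end{proof}

The kernel $m_t$ is comparable with $\eta_t(x):=t^{(n-d)/2}(\sqrt t+|x|)^{-n}$. From $\sqrt t+|y|\le(\sqrt s+|z|)+(\sqrt{t-s}+|y-z|)$ we get $\eta_s(z)\wedge\eta_{t-s}(y-z)\le C\eta_t(y)$. Therefore
\begin{equation}\label{3P}
\eta_s(z)\eta_{t-s}(y-z)\le C\eta_t(y)\{\eta_s(z)+\eta_{t-s}(y-z)\}.
\end{equation}
Next, cover $\R^d$ by unit balls $B(y+\xi,1)$ with $\xi$ in a lattice, and apply H\"older's inequality on each ball. For $p,q>1$ and $r\le1$ this gives
\begin{equation}\label{CV}
\int|f_s(z)|\eta_r(y-z)\d z\le r^{-\ff d{2p}}\ell_s(y),\qquad\sup_y\|\ell_\cdot(y)\|_{L^q}\le C\|f\|_{p,q},
\end{equation}
where $\ell_s(y):=C\sum_\xi(1+|\xi|)^{-n}\|f_s\|_{L^p(B(y+\xi,1))}$. Applying this to $f_i^2$ with exponents $(p_i/2,q_i/2)$, we obtain
\begin{equation}\label{F2}
\int_0^\tau\!\!\int F_t^2m_t\,\d x\d t=o(1),\qquad F\in\scr G_R.
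\end{equation}

The next lemma uses the first step of the classical parametrix method, with the same frozen kernel as in \cite{H,HW,Z}.

\begin{lem}\label{L2} Fix $n$ and $\vv>0$. There are $\dd,\tau>0$ such that, if $(a,b)\in\Xi$ and $\sup_t\|a_t(0)-A_t\|\le\dd$, then the diffusion starting from $0$ satisfies $\mu_t(\d x)\le(1+\vv)m_t(x)\d x$ for a.e.\ $t\le\tau$.
\end{lem}

\begin{proof} (a) Suppose first that $b$ is bounded and $a$ is Lipschitz in $x$. The choice of $\dd$ and $\tau$ will not depend on these bounds. Let
\begin{align*}
p_{s,t}(z,y)&:=G\Big(\int_s^ta_r(y)\d r,\ y-z\Big),\\
H_{s,t}(z,y)&:=\tfrac12\{a_s(z)-a_s(y)\}:\nn_z^2p_{s,t}(z,y)+b_s(z)\cdot\nn_zp_{s,t}(z,y).
\end{align*}
Apply It\^o's formula to $\int p_{s,t}(X_s,y)\varphi(y)\d y$ for $\varphi\in C_c(\R^d)$, and let $s\uparrow t$. This shows that $\mu_t$ has a density $\rho_t$ with
\begin{equation}\label{PX}
\rho_t(y)=p_{0,t}(0,y)+\int_0^t\!\!\int\rho_s(z)H_{s,t}(z,y)\d z\d s.
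\end{equation}

In case $(S)$, put $\ell_s^i(y):=\|f_i(s,\cdot)\|_{L^{p_i}(B(y,1))}$, where $\|\nn a\|\le\sum_if_i$. Morrey's inequality for $|y-z|\le1$, and the boundedness of $a$ otherwise, give
$$\|a_s(z)-a_s(y)\|\le C\sum_i\ell_s^i(y)|y-z|^{1-d/p_i}.$$
Define
$$\Omega_{s,t}(y):=\sum_i\ell^i_s(y)(t-s)^{-\ff12-\ff d{2p_i}}\ \text{ in case }(S),\qquad\Omega_{s,t}(y):=\ff{\omega(\sqrt{t-s})}{t-s}\ \text{ in case }(D).$$
In both cases $\int_0^t\Omega_{s,t}(y)\d s=o(1)$ for $t\le\tau$. The Gaussian decay of $p_{s,t}$ gives
$$|H_{s,t}(z,y)|\le C\big\{\Omega_{s,t}(y)+|b_s(z)|(t-s)^{-1/2}\big\}\eta_{t-s}(y-z).$$
By \eqref{3P}, and \eqref{CV} for $f=|b|$,
\begin{align*}
&\ff1{m_t(y)}\int_0^t\!\!\int m_s(z)|H_{s,t}(z,y)|\d z\d s\\
&\quad\le C\int_0^t\Big\{\Omega_{s,t}(y)+\ff{s^{-d/(2p_0)}\ell_s(0)+(t-s)^{-d/(2p_0)}\ell_s(y)}{\sqrt{t-s}}\Big\}\d s=o(1).
\end{align*}
The last step is H\"older's inequality, using $(p_0,q_0)\in\scr K$.

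We claim that $p_{0,t}(0,\cdot)\le(1+\vv/2)m_t$ for small $\dd$ and $\tau$. Choose $r_0>0$ with $\omega(r_0)\le\dd$. For $|y|\le r_0$, the matrix $B:=\Sigma_t^{-1/2}(\int_0^ta_r(y)\d r)\Sigma_t^{-1/2}$ satisfies $\|B-I\|\le2\dd/\ll$. The claim then follows from $G(\Sigma_t,\cdot)\le m_t$ and
$$\lim_{B\to I}\sup_x(1+|x|)^n|G(B,x)-G(I,x)|=0.$$
For $|y|>r_0$ we have $p_{0,t}(0,y)/m_t(y)\le C\e^{-r_0^2/(4Kt)}=o(1)$. This proves the claim.

Thus, for small $\tau$, the function $\bar\rho:=(1+\vv)m$ satisfies
$$\bar\rho_t\ge p_{0,t}(0,\cdot)+\int_0^t\!\!\int\bar\rho_s(z)|H_{s,t}(z,\cdot)|\d z\d s.$$
Our extra assumptions give $\int|H_{s,t}(z,y)|\d y\le C'(t-s)^{-1/2}$. By \eqref{PX}, the bounded function $\nu_t:=\int(\rho_t-\bar\rho_t)^+$ satisfies $\nu_t\le C'\int_0^t(t-s)^{-1/2}\nu_s\d s$. Hence $\nu=0$.

(b) In general, let $a^{(i)}$ be spatial mollifications converging uniformly to $a$, and let $b^{(i)}:=b1_{\{|b|\le i\}}$. These pairs belong to $\Xi$. After halving $\dd$, part (a) applies to them for large $i$. For bounded $g$ and $\varphi=0$, \eqref{DU} gives
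$$\bigg|\int_0^\tau(\mu_t^{(i)}-\mu_t)(g_t)\d t\bigg|\le C\int_0^\tau\!\!\int\big(\|a^{(i)}-a\|\,\|\nn^2u\|+|b^{(i)}-b|\,|\nn u|\big)m\,\d x\d t.$$
The right side tends to $0$ by \eqref{CV} and dominated convergence. So the bound passes to the limit.
\end{proof}

\subsection{A weighted estimate for second derivatives}

Let $\bb<1$ satisfy $\bb':=\bb-c_0/n>0$. Put $M_t:=t^\bb m_t$ and $\|f\|_M^2:=\int_0^\tau\int|f|^2M\,\d x\d t$.

\begin{lem}\label{L3} Let $\ll I\le\bar a\le KI$, $\|\nn\bar a\|\le K'$ and $A_t=\bar a_t(0)$. Let $(a,b)\in\Xi$ satisfy $\|a-\bar a\|\le\dd<\ll\bb'$. Let $u$ solve \eqref{PDE} with $\theta=0$ and bounded $g$, and put $J^2:=\int|\nn\varphi|^2M_\tau$. Then, for $F\in\scr G_R$ and small $\tau$,
$$\|\nn^2u\|_M\le\ff{2+o(1)}{\ll\bb'-\dd}\|g\|_M+\ff{1+o(1)}{\sqrt{\ll\bb'-\dd}}J,\qquad\|F\nn u\|_M\le o(1)\big(\|g\|_M+J\big).$$
\end{lem}

\begin{proof} Replacing $F$ by $F+|b|$, we may assume $|b|\le F$. We prove the estimates with all time integrals restricted to $[s,\tau]$, with constants independent of $s>0$, and then let $s\downarrow0$. On $[s,\tau]$, the weight $M$ is comparable with $(1+|x|)^{-n}$ and has bounded logarithmic derivatives. So all norms below are finite. Moreover, $v:=\nn u$ belongs to the weighted space $L^2_tH^1_x$, and $\pp_tv$ belongs to the weighted space $L^2_tH^{-1}_x$. This justifies the energy identities. Put
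$$\scr E^2:=\|\nn v\|_M^2+\ll^{-1}\|t^{-1/2}v\|_M^2.$$

(a) Two integrations by parts give the Bochner formula
$$\int\big(\div\,v+v\cdot\nn\log m\big)^2m=\int\Big\{\sum_{i,i'}\pp_iv_{i'}\pp_{i'}v_i-\<(\nn^2\log m)v,v\>\Big\}m.$$
By Lemma \ref{L1}, it follows that
\begin{equation}\label{BO}
\|M^{-1}\div(Mv)\|_M\le\scr E.
\end{equation}
Let $\bar g:=g+b\cdot v+\ff12(a-\bar a):\nn v$, so that $(\pp_t+\ff12\bar a:\nn^2)u=-\bar g$. Differentiating this equation gives, in the sense of distributions,
$$\pp_tv+\tfrac12\div(\bar a\nn v)=-\nn\bar g+\Psi,\qquad|\Psi|\le C\|\nn v\|.$$
Test with $2Mv$. In the term $\ff12\<\bar a\nn|v|^2,\nn M\>$, write $\bar a=A+(\bar a-A)$ and integrate the first part by parts. We obtain
\begin{align*}
J^2-\int|v_s|^2M_s=\int_s^\tau\!\!\int\Big\{&M\sum_i\<\bar a\nn v_i,\nn v_i\>+|v|^2\big(\pp_tM-\tfrac12A:\nn^2M\big)\\
&+2\bar g\,\div(Mv)+2M\Psi\cdot v+\tfrac12\<(\bar a-A)\nn|v|^2,\nn M\>\Big\}.
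\end{align*}
By Lemma \ref{L1}, the first two terms contribute at least $\ll\bb'\scr E^2$. Since $\|\bar a-A\|\,|\nn\log m|\le K'C_n$, the last two terms contribute at most $C\sqrt\tau\scr E^2$ in absolute value. Using \eqref{BO} and $\|\bar g\|_M\le\|g\|_M+\|Fv\|_M+\ff\dd2\scr E$, we get
\begin{equation}\label{EN}
\big(\ll\bb'-\dd-C\sqrt\tau\big)\scr E^2\le J^2+2\scr E\big(\|g\|_M+\|Fv\|_M\big).
\end{equation}

(b) It remains to bound $\|Fv\|_M$. Choose $\chi\in C_c^\infty$ such that $\chi_z:=\chi(\cdot-z)$ satisfies $\sum_{z\in\mathbb Z^d}\chi_z^2=1$. Put
$$v^z:=\chi_zv\sqrt M,\qquad S_z:=\sup_{t\in[s,\tau]}\|v_t^z\|_2^2,\qquad E_z:=\int_s^\tau\|\nn v_t^z\|_2^2\d t.$$
Lemma \ref{L1} gives $\sum_zE_z\le C\scr E^2$. Let $(f,p,q)=(f_i,p_i,q_i)$. The Gagliardo--Nirenberg inequality gives
$$\|f_tv_t^z\|_2\le C\|f_t\|_{L^p(\mathrm{supp}\,\chi_z)}\|v_t^z\|_2^{1-d/p}\|\nn v^z_t\|_2^{d/p}.$$
By H\"older's inequality in time,
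$$\int_s^\tau\|f_tv_t^z\|_2^2\d t\le C\tau^{1-\ff dp-\ff2q}S_z^{1-\ff dp}E_z^{\ff dp}.$$
Hence $\|Fv\|_M^2\le o(1)(\scr E^2+\sum_zS_z)$. On the other hand,
$$\ff\d{\d t}\|v_t^z\|_2^2=-2\int\pp_tu\,\div(\chi_z^2Mv)+\int\chi_z^2|v|^2\pp_tM.$$
Integrate backwards from $\tau$, sum over $z$, and use Lemma \ref{L1}. Since $|\pp_tu|\le|g|+C\|\nn v\|+F|v|$, we obtain
$$\sum_zS_z\le J^2+C\big(\scr E^2+\|\pp_tu\|_M^2\big)\le J^2+C\big(\scr E^2+\|g\|_M^2+\|Fv\|_M^2\big).$$
Therefore $\|Fv\|_M\le o(1)(\scr E+\|g\|_M+J)$. Substitute this into \eqref{EN}, and note that $cx^2\le J^2+2xy$ implies $x\le2y/c+J/\sqrt c$ for $c>0$ and $y\ge0$. Both assertions follow.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

In case $(S)$ we estimate $\W_k$ by Zvonkin's transformation \cite{Zv}, following \cite[Lemma 2.1]{HW}. We only need to track the norms of $h,e,w$ differently.

\begin{lem}\label{L4} Assume case $(S)$. If $(a,b)\in\Xi$, $\si\si^*=a$ and $\|\nn\si\|\le F$ for some $F\in\scr G_R$, then the SDE with coefficients $(\si,b)$ is strongly well-posed. Under \eqref{DIF}, for arbitrary initial laws in $\scr P_k$,
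$$\W_k(\mu_t,\tt\mu_t)\le c\bigg\{\W_k(\mu_0,\tt\mu_0)+\Big(\int_0^t(h_s+e_s)^2\d s\Big)^{1/2}+t^{1/c}\sup_{s\le t}w_s\bigg\}.$$
\end{lem}

\begin{proof} Let $u$ solve \eqref{PDE} with $\tau=T$, $\varphi=0$ and $g=b$, where $\theta$ is so large that $\|u\|_\infty+\|\nn u\|_\infty\le\ff12$. Then $\Theta_t:=\mathrm{id}+u_t$ satisfies $(\pp_t+L_t)\Theta=\theta u$. Let $X,\tt X$ solve the SDEs with coefficients $(\si,b)$ and $(\tt\si,\tt b)$, with deterministic starting points and the same Brownian motion. We consider two situations.

In the first, $(\tt\si,\tt b)=(\si,b)$ and $h=e=w=0$. The estimate below then gives pathwise uniqueness, and the Yamada--Watanabe theorem gives strong solutions. In the second, $\si=\sqrt a$ and $\tt\si=\sqrt{\tt a}$, for which $\|\si-\tt\si\|\le C\|a-\tt a\|$ and $\|\nn\si\|\le C\|\nn a\|$. We enlarge $F$ so that $\|\nn\si\|\le F$.

The process $\xi_s:=\Theta_s(\tt X_s)-\Theta_s(X_s)$ satisfies $|\xi_s|\asymp|\tt X_s-X_s|$ and
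\begin{align*}
\d\xi_s={}&\Big\{\theta u(\tt X_s)-\theta u(X_s)+\big[(\nn\Theta)(\tt b-b)+\tfrac12(\tt a-a):\nn^2u\big](\tt X_s)\Big\}\d s\\
&+\big\{[(\nn\Theta)\tt\si](\tt X_s)-[(\nn\Theta)\si](X_s)\big\}\d W_s.
\end{align*}
Put $f:=F+\|\nn^2u\|$, $\Gamma_s:=(f+\scr Mf)(X_s)+(f+\scr Mf)(\tt X_s)$ and $Y_s:=h_s+e_s+\Gamma_sw_s$. By \eqref{DIF} and Lemma \ref{L0}(3), the drift of $\xi$ is bounded by $C(|\xi|+\Gamma Y)$, and its noise coefficient by $C(\Gamma|\xi|+Y)$. Thus, for a local martingale $\scr N$,
$$\d|\xi_s|^{2k}\le C\big\{\Gamma_s^2|\xi_s|^{2k}+|\xi_s|^{2k-2}Y_s^2\big\}\d s+\d\scr N_s.$$
Fix $t$. Let $H>0$ satisfy $H^2\ge\int_0^t(h+e)^2$, and let $\bar w:=\sup_{s\le t}w_s$. By Young's inequality, on $[0,t]$,
$$\d|\xi_s|^{2k}\le|\xi_s|^{2k}\d\scr A_s+C\big\{H^{2k-2}(h_s+e_s)^2+\bar w^{2k}\Gamma_s^2\big\}\d s+\d\scr N_s,$$
where $\scr A_s:=C\int_0^s\{\Gamma^2+H^{-2}(h+e)^2\}$. Lemma \ref{L0}(2) gives $\E\e^{\scr A_t}\le C$, and
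$$\E\big[\e^{-\scr A_t}|\xi_t|^{2k}\big]\le|\xi_0|^{2k}+CH^{2k}+C\bar w^{2k}t^{1/c}.$$
The Cauchy--Schwarz inequality now bounds $\E|\xi_t|^k$. It remains to integrate over an optimal coupling of the initial laws.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}] In case $(S)$, Lemma \ref{L4} gives \eqref{P2} for every $\bb\in(0,1)$ and small $\tau$. It remains to prove \eqref{P1}, and \eqref{P2} for $j=1$. By the Markov property and Minkowski's inequality, we may assume $\gg=\dd_{x_0}$. We translate $x_0$ to $0$, so that $U$ becomes $U(x_0+\cdot)$.

Let $\vv<1/8$. Choose $n$ and $\bb<1$ such that $Z_n\le1+\vv$ and $\bb'\ge1-\vv$. Then choose $\dd\le\vv\ll$ so small that Lemma \ref{L2} applies.

(a) Suppose that $\|a-\tt a\|\le\dd/2$. Let $\bar a$ be a spatial mollification of $a$ with $\|a-\bar a\|\le\dd/2$. Its Lipschitz constant can be bounded in terms of $\dd,\omega,K,d$. Construct $m$ from $A_t=\bar a_t(0)$. By Lemma \ref{L2}, $\mu_t$ and $\tt\mu_t$ have densities $\rho_t,\tt\rho_t\le(1+\vv)m_t$ for a.e.\ $t\le\tau$. By \eqref{DIF}, \eqref{F2} and the Cauchy--Schwarz inequality, the right side of \eqref{DU} is at most
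$$(1+\vv)\Big\{\tfrac12\|\nn^2u\|_M\big(\sqrt{Z_n}\|h\|_\bb+o(1)[w]_\bb\big)+\sqrt{Z_n}\|F\nn u\|_M\|e\|_\bb\Big\}.$$
By Lemma \ref{L3}, this is bounded by
\begin{equation}\label{RH}
\Big(\ff{1+O(\vv)}\ll\|g\|_M+C_1J\Big)\Big\{\|h\|_\bb+o(1)\big(\|e\|_\bb+[w]_\bb\big)\Big\},
\end{equation}
where $C_1$ depends only on $\ll$, and the constant in $O(\vv)$ is absolute.

First take $\varphi=0$ and $g_t=\xi_t\{U(x_0+\cdot)\wedge i\}\,\mathrm{sgn}(\tt\rho_t-\rho_t)$, where $\xi\ge0$ is a bounded function of time. By \eqref{U} and $n>2k+d$,
$$\|g\|_M^2\le(Z_n+o(1))\,U(x_0)^2\int_0^\tau t^\bb\xi_t^2\d t.$$
Let $i\to\infty$ and take the supremum over $\xi$ with $\int_0^\tau t^\bb\xi_t^2\d t\le1$. We obtain \eqref{P1} with $O(\vv)$ in place of $\vv$, which is enough.

Next take $g=0$ and $\varphi\in C_b^2$ with $|\nn\varphi|\le1$, and use any $t\le\tau$ as terminal time. Then $J^2\le2t^\bb$. So \eqref{RH} and the Kantorovich duality give \eqref{P2} for $j=1$.

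(b) In general, divide the segment from $(a,b)$ to $(\tt a,\tt b)$ into $i$ equal parts, where $i\ge2\sqrt dK/\dd$. Since $\Xi$ is convex, (a) applies to each consecutive pair, with $(h,w,e)$ replaced by $(h,w,e)/i$. Summing the $i$ estimates finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S5}

We return to a general $b^{(1)}$. For $\mu\in\scr C$, consider
\begin{equation}\label{FR}
\d X_t^\mu=b_t^\mu(X_t^\mu)\d t+\si_t^\mu(X_t^\mu)\d W_t.
\end{equation}
By Subsection \ref{S1} and Lemmas \ref{L0} and \ref{L4}, this SDE is weakly well-posed, and strongly well-posed in case $(S)$. So (1) reduces to the existence and uniqueness of a fixed point of $\mu\mapsto\Phi\mu:=\L_{X_\cdot^\mu}$, for a given initial law $\gg$. All estimates above are uniform under shifts of the initial time.

\medskip
(a) \emph{Moments.} After the transformation of Subsection \ref{S1}, write the drift of \eqref{FR} as $b'+b''$, where $\|b'\|_{p_0,q_0}\le C$ and $|b''_t|\le C\|\mu_t\|_k$, with $C$ independent of $\mu$. Take the map $\Theta=\mathrm{id}+u$ from the proof of Lemma \ref{L4} for the drift $b'$; its construction uses only Lemma \ref{L0}(1). Then $\Theta$ applied to the transformed process has drift $\theta u+(\nn\Theta)b''$ and a bounded noise coefficient. Returning to the original variables, we obtain
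\begin{equation}\label{PW}
\sup_{r\in[s,t]}|X_r^\mu|\le c\bigg(1+|X_s^\mu|+\int_s^t\|\mu_r\|_k\d r+\sup_{r\in[s,t]}|\scr N_r|\bigg),
\end{equation}
where $\scr N$ is a martingale with $\scr N_s=0$ and $\d\<\scr N\>_r\le c\,\d r$, and $c$ does not depend on $\mu$. In particular,
\begin{equation}\label{GR}
\|\L_{X_t^\mu}\|_k\le c_1\bigg(1+\|\L_{X_s^\mu}\|_k+\int_s^t\|\mu_r\|_k\d r\bigg),\qquad c_1\ge1.
\end{equation}
By Gronwall's lemma, any solution of \eqref{E} on a subinterval $[0,t]$ satisfies
$$\sup_{r\le t}\|\L_{X_r}\|_k\le N_0:=c_1\e^{c_1T}(1+\|\L_{X_0}\|_k).$$
Together with \eqref{PW}, this proves \eqref{MO}.

\medskip
(b) \emph{Contraction.} It now suffices to prove existence and uniqueness on an interval of length $\tau=\tau(N_0)$, for any initial time and any initial law $\gg$ with $\|\gg\|_k\le N_0$. We write the initial time as $0$, and extend flows of laws constantly beyond $\tau$.

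Let $N:=2c_1(1+N_0)$ and $\tau\le1/(2c_1)$. By \eqref{GR}, $\Phi$ preserves the bound $\sup_{t\le\tau}\|\mu_t\|_k\le N$. Choose $R$ such that, for all flows with this bound, $(a^\mu,b^\mu)\in\Xi$ and $(B_\kk)$ holds with $F\in\scr G_R$. For these flows, \eqref{FR}, \eqref{PW} and Lemma \ref{L0}(2) give $\W_k(\Phi_t\mu,\Phi_s\mu)\le c_2|t-s|^{1/2}$, where $c_2=c_2(N)$. Hence $\Phi$ maps
$$\scr C^\gg:=\big\{(\mu_t)_{t\le\tau}:\ \mu_0=\gg,\ \|\mu_t\|_k\le N,\ \W_k(\mu_t,\mu_s)\le c_2|t-s|^{1/2}\big\}$$
into itself, and the marginal flow of every solution belongs to $\scr C^\gg$.

Since $\kk<\ll$, we can choose $\dd_0\in(0,1]$ such that
$$\vartheta:=\kk(1+\dd_0N^k)/\ll<1.$$
For $\mu,\nu\in\scr C^\gg$, put $D_t:=\|\mu_t-\nu_t\|_U$ and $w_t:=\W_j(\mu_t,\nu_t)$. By $(B_\kk)$, condition \eqref{DIF} holds for $(a^\mu,b^\mu)$ and $(a^\nu,b^\nu)$ with this $w$, and with $h=\kk D$ and $e=\dd_0^{-1}D+w$. Let $D^\Phi$ and $w^\Phi$ be the corresponding distances between $\Phi\mu$ and $\Phi\nu$. Proposition \ref{P} gives
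\begin{align*}
\|D^\Phi\|_\bb&\le(\vartheta+C\vv)\|D\|_\bb+C\vv[w]_\bb,\\
[w^\Phi]_\bb&\le C\|D\|_\bb+(C\sqrt\tau+\vv)[w]_\bb,
\end{align*}
where $C$ does not depend on $\vv$ or $\tau$. Put $\zeta:=(1-\vartheta)/(4C)$ and
$$\varrho(\mu,\nu):=\|D\|_\bb+\zeta[w]_\bb.$$
Choosing first $\vv$ and then $\tau$ small, we obtain
\begin{equation}\label{CT}
\varrho(\Phi\mu,\Phi\nu)\le\ff{1+\vartheta}2\varrho(\mu,\nu).
\end{equation}
The metric $\varrho$ is finite on $\scr C^\gg$ because $\bb<1$. It is also complete. Indeed, a Cauchy sequence converges in $\W_j$ at every time. The quantities $\|\cdot\|_k$, $\W_k$ and $\|\cdot\|_U$ are lower semicontinuous under weak convergence. So the limit belongs to $\scr C^\gg$, and the sequence converges in $\varrho$ by Fatou's lemma. Thus $\Phi$ has a unique fixed point, and (1) follows by iteration.

\medskip
(c) \emph{Dependence on the initial law.} Let $\Delta:=\|\gg-\tt\gg\|_{k,var}+\W_j(\gg,\tt\gg)$. By \eqref{MO} we may assume $\Delta\le1$. Take $N_0$ large enough for both solutions, and put $\mu_t=P_t^*\gg$ and $\nu_t=P_t^*\tt\gg$. Let $\bar\mu:=\Phi\nu$, where $\Phi$ is defined with the initial law $\gg$. The flows $\bar\mu$ and $\nu$ come from the same frozen SDE, so
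$$\|\bar\mu_t-\nu_t\|_{k,var}+\W_j(\bar\mu_t,\nu_t)\le C\Delta.$$
Here the first term is controlled by the Markov property and \eqref{PW}. The second is controlled by Lemma \ref{L4} in case $(S)$, and by $\W_1\le\|\cdot\|_{k,var}$ in case $(D)$.

Now let $D$ and $w$ denote the distances between $\mu$ and $\bar\mu$, which both belong to $\scr C^\gg$. Since $\|a^\mu-a^\nu\|\le\sqrt dK$, condition \eqref{DIF} for $(a^\mu,b^\mu)$ and $(a^\nu,b^\nu)$ holds with the functions $h,w,e$ of (b) increased by
$$h'_t=C\Delta+\sqrt dK1_{\{t\le\Delta^2\}},\qquad w'_t=C\Delta1_{\{t>\Delta^2\}},\qquad e'_t=C\Delta.$$
We have $\|h'\|_\bb+[w']_\bb+\|e'\|_\bb\le C\Delta^{1-\bb}$. So the computation leading to \eqref{CT} gives
$$\varrho(\mu,\bar\mu)\le\ff{1+\vartheta}2\varrho(\mu,\bar\mu)+C\Delta^{1-\bb}.$$
This proves (2) on $[0,\tau]$ with exponent $1-\bb$. If $F$ is a constant in \eqref{Ba}, we can take $h'=C\Delta$ and $w'=0$, and the exponent is $1$. Finally, by Chebyshev's inequality there is $t_1\in[\tau/2,\tau]$ at which $\|\mu_{t_1}-\nu_{t_1}\|_{k,var}$ satisfies the same bound, up to a constant. Restarting from $t_1$, we reach $T$ in at most $2T/\tau+1$ steps. \qed

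\section{Proof of Theorem \ref{T2}}

We first construct two linear equations for which the difference of the diffusion coefficients is no larger than the total variation distance of the marginals. The two densities differ by approximately a square wave, whose frequency tends to infinity as $t\downarrow0$. For a square wave the two quantities agree to leading order, and a bounded drift makes the next order favourable.

By scaling, and by adding independent Brownian coordinates, we may assume $\ll=1$ and $d=1$. All functions of $x$ below are $1$-periodic, and $\int$ denotes integration over $[0,1]$. We work on $(0,t_*]$ with $t_*\le T$ small, and disregard null sets of times. A bound $O(\cdot)$ is uniform in $x$.

\medskip
(a) \emph{The square waves.} For $\theta\in[0,1]$, let $s_\theta$ be the even $1$-periodic function whose restriction to $[0,\ff12]$ equals $-1$ on $[\ff{1+\theta}8,\ff{3+\theta}8]$ and $1$ elsewhere. Then
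$$\int s_\theta=0,\qquad s_0(y)=s_1(2y)\ \text{a.e.},\qquad\int|s_\theta-s_{\theta'}|\le|\theta-\theta'|.$$
Put $t_i:=2^{-i/2}$. For $t\in(t_{i+1},t_i]$, let $N:=2^i\in(t^{-2}/2,t^{-2}]$ and $\theta:=(t-t_{i+1})/(t_i-t_{i+1})$, and define
$$S_t(x):=\ff1{2t^5}\int_{-t^5}^{t^5}s_\theta\big(N(x+y)\big)\d y.$$
The definitions match at the times $t_i$, so $S$ is locally Lipschitz in $(t,x)$ for $t>0$. Each $S_t$ is even and $N^{-1}$-periodic with mean zero, and
\begin{equation}\label{SW}
|S|\le1,\qquad|S'|\le t^{-5},\qquad\int1_{\{|S|<1\}}\le8t^3,\qquad\int|\pp_tS|\le Ct^{-1}.
\end{equation}

For an $N^{-1}$-periodic function $f$ with mean zero, let $\scr If$ be its primitive with mean zero. The operator $\scr I$ exchanges even and odd functions, commutes with $\pp_t$, and satisfies
\begin{equation}\label{PR}
\|\scr If\|_\infty\le2t^2\int|f|.
\end{equation}
Put $P:=\scr IS$ and $Q:=\scr IP$. By \eqref{SW} and \eqref{PR},
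$$P=O(t^2),\qquad Q=O(t^4),\qquad\pp_tP=O(t),\qquad\pp_tQ=O(t^3).$$
In every period, $P'=-1$ on an interval of length at least $1/(8N)$. Therefore
\begin{equation}\label{LB}
\int P^2\ge ct^4\quad\text{for some }c>0.
\end{equation}

\medskip
(b) \emph{Two Fokker--Planck equations.} Define
$$\rho^0:=1+\ff1{2t^2}\Big(\int P^2-P^2\Big),\qquad w:=t^5S\rho^0-t^3Q,\qquad\rho^1:=\rho^0+w.$$
Since $\int SP^2=\ff13\int(P^3)'=0$, we have $\int S\rho^0=0$ and $\int w=0$. So $\rho^0$ and $\rho^1$ are even probability densities on the circle, and they tend uniformly to $1$ as $t\to0$. Moreover,
$$\rho^0=1+O(t^2),\qquad(\rho^0)'=-t^{-2}PS,\qquad\pp_t\rho^0=O(t),$$
$$w=t^5S+O(t^7),\qquad w'=O(1),\qquad\int|\pp_tw|=O(t^4).$$
Put
$$a^0:=1+2t^5,\qquad b:=\ff{\ff12a^0(\rho^0)'-\scr I\pp_t\rho^0}{\rho^0}=-\ff{PS}{2t^2}+O(t^2).$$
Then $b$ is bounded and odd, so $bw$ has mean zero. We may therefore define
$$\Gamma:=2\scr I\big(bw+\scr I\pp_tw\big),\qquad a^1:=\ff{a^0\rho^0+\Gamma}{\rho^1}.$$
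By these definitions, in the sense of distributions,
\begin{equation}\label{FP}
\pp_t\rho^i=\tfrac12(a^i\rho^i)''-(b\rho^i)',\qquad i=0,1.
\end{equation}

We estimate $h:=a^1-a^0=(\Gamma-a^0w)/\rho^1$. We have $2bw=-t^3PS^2+O(t^7)$. By \eqref{SW}, it follows that $\int|2bw+t^3P|=O(t^7)$. Hence \eqref{PR} gives
$$2\scr I(bw)=-t^3Q+O(t^9),\qquad\scr I\scr I\pp_tw=O(t^8).$$
Thus $\Gamma-a^0w=-t^5S\rho^0+O(t^8)$. Since $\rho^0/\rho^1=1+O(t^5)$, we obtain
$$h=-t^5S+O(t^8).$$
Also $h'=O(1)$, because $\Gamma'$, $w'$ and $(\rho^0)'$ are bounded. On the other hand, $-\int SQ=\int P^2$, so \eqref{SW} and \eqref{LB} give
$$\ell_t:=\int S_t\rho_t^1=\int S_tw_t=t^5\int S^2\rho^0+t^3\int P^2\ge t^5+ct^7-Ct^8.$$
Consequently, if $t_*$ is small enough,
\begin{equation}\label{KEY}
\|h_t\|_\infty\le\min\{\ell_t,2t^5\},\qquad\ell_t>0,\qquad0<t\le t_*.
\end{equation}

\medskip
(c) \emph{The McKean--Vlasov SDE.} For $0<t\le t_*$ and $\mu\in\scr P$, put
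$$a_t(x,\mu):=a_t^0+h_t(x)\min\big\{1,\ \ell_t^{-1}\mu(S_t)^+\big\},\qquad\si:=\sqrt a.$$
At all other times, let $a=a^0=a^1=1$ and $b=0$. By \eqref{KEY}, $1\le a\le1+4t_*^5\le K$ for small $t_*$, and $\si$ is uniformly Lipschitz in $x$. Since $|S_t|\le1$, \eqref{KEY} also gives
$$|a_t(x,\mu)-a_t(x,\nu)|\le|\mu(S_t)-\nu(S_t)|\le\|\mu-\nu\|_{var}.$$

Let $X_0$ be uniformly distributed on $[0,1]$. By Lemma \ref{L4}, the SDEs
$$\d X_t^i=b_t(X_t^i)\d t+\sqrt{a_t^i(X_t^i)}\,\d W_t,\qquad X_0^i=X_0,\quad i=0,1,$$
have strong solutions. We claim that $X_t^i$ modulo $1$ has density $\rho_t^i$ for $t\le t_*$. Let $g$ be bounded and periodic in $x$, and let $u$ solve \eqref{PDE} for $(a^i,b)$ with $\theta=0$, $\varphi=0$ and $\tau=t_*$. By uniqueness, $u$ is periodic. Since $\rho^i$ is bounded, $u$ can be used as a test function in \eqref{FP}, by approximation. Together with It\^o's formula, this gives
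$$\int_0^{t_*}\!\!\int g_t\rho_t^i\,\d x\d t=\int u_0=\E\int_0^{t_*}g_t(X_t^i)\d t.$$
The claim follows by continuity in $t$.

Hence $\E S_t(X_t^0)=0$ and $\E S_t(X_t^1)=\ell_t>0$ for $t\in(0,t_*]$. By the definition of $a$, we get $a_t(\cdot,\L_{X_t^i})=a_t^i$ for $i=0,1$. So $X^0$ and $X^1$ both solve \eqref{E}, and their marginal laws differ at every $t\in(0,t_*]$. \qed

\end{document}
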